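# Cohen reals and Whitehead groups: a proof by finite differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergfalk, Lambie-Hanson and Šaroch proved that an abelian group with a nonfree subgroup of cardinality $\kappa$ is not Whitehead after adding $\kappa$ Cohen reals, and that its condensed $\underline{\mathrm{Ext}}^1(-,\underline{\mathbb Z})$ is nonzero at the Stone space of that forcing. We give a short proof that treats all groups and cardinals alike. If the generic homomorphism on the relations of a group is forced to extend to the generators, then the finite differences of the extension split the presentation in the ground model. The argument works over any ring. A separate final section proves the conjecture that closes their paper.

## 1. Introduction

An abelian group $A$ is *Whitehead* if $\mathrm{Ext}^1(A,\mathbb Z)=0$. Whether every Whitehead group is free is independent of ZFC, by Shelah [Sh1]. In contrast, Clausen and Scholze [CS] proved in ZFC that $A$ is free whenever the internal Ext group $\underline{\mathrm{Ext}}^1(\underline A,\underline{\mathbb Z})$ of condensed abelian groups vanishes. Bergfalk, Lambie-Hanson and Šaroch strengthened this as follows.

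For an infinite cardinal $\lambda$, let $\mathbb P_\lambda$ be the poset of finite partial functions $\lambda\to\{0,1\}$. Let $\mathbb B_\lambda$ be its Boolean completion and $S_\lambda$ the Stone space of $\mathbb B_\lambda$.

**Theorem 1** ([BLŠ, Theorem 1.3]). *Let $\lambda$ be an infinite cardinal, and let $A$ be an abelian group with a nonfree subgroup of cardinality at most $\lambda$. Then:*

1. *in $V^{\mathbb B_\lambda}$, the group $A$ is not Whitehead;*
2. *$\underline{\mathrm{Ext}}^1(\underline A,\underline{\mathbb Z})(S_\lambda)\neq0$.*

In [BLŠ] the theorem is stated for the forcing that adds $\kappa$ Cohen reals, where $\kappa$ is the least cardinality of a nonfree subgroup of $A$. This is the case $\lambda=\max(\kappa,\aleph_0)$.

### Previous proofs

- The proof of (1) in [BLŠ, §§4–6] is an induction on cardinality. Groups with torsion are treated first, and countable torsion-free groups by Pontryagin's criterion and a diagonalization. Singular cardinals are handled by Shelah's singular compactness theorem [Sh2]. Regular uncountable cardinals require chains of elementary submodels, a stationary set of nonfree quotients, and an induction hypothesis strengthened to cover further ccc extensions. Clause (2) is deduced from this construction.
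- A second proof of (2), in [BLŠ, §11], is short given Nöbeling's theorem [N] that $C(S,\mathbb Z)$ is free for profinite $S$. It does not give (1).
- Unger and Wei [UW] recently reproved the condensed and forcing statements, in the form of characterizations of freeness for groups of cardinality $\lambda$. Their proof is modelled on the weak diamond argument for Whitehead's problem. It uses Stein's theorem that countable Whitehead groups are free, and filtrations with stationarily many nonfree quotients.

In related work, Bannister and Basak [BB] derive the Clausen–Scholze theorem from automatic continuity in the Solovay model. Cohen reals were used much earlier by Mekler and Shelah [MS] to make $\mathrm{Ext}^1(A,\mathbb Z)$ nonzero.

### What is new

We derive both clauses of Theorem 1 from one explicit construction, Proposition 2. There is no induction on cardinality and no division into cases. We use no stationary sets or elementary submodels, and none of the theorems of Pontryagin, Stein, Shelah or Nöbeling. Beyond the basic formalism of forcing and of Ext, the proof uses three textbook facts:

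- $\mathbb P_\lambda$ has the countable chain condition;
- the compact Hausdorff space $2^\lambda$ satisfies the Baire category theorem;
- subgroups of free abelian groups are free.

The idea is to differentiate. Let $(a_{ij})$ be the relation matrix of the group. A solution of $\sum_j a_{ij}y_j=x(i)$ for generic $x\in2^\lambda$ is a family of functions $y_j=f_j(x)$. Taking the difference in the $k$-th coordinate gives
$$\sum_j a_{ij}\,\partial_kf_j(x)=\delta_{ik}.$$
The matrix $(\partial_kf_j(x))$ has finitely many nonzero entries for each $j$, because Cohen conditions are finite. So it splits the presentation. In the ground model we can only choose $x$ generic for countably many $f_j$ at a time, but the error caused by using several points is strictly triangular, and hence harmless.

Some ingredients have precedents. Two generics that differ in one coordinate are compared in [BLŠ, §§5–6], at a single coordinate chosen from a stationary set. Here we use all coordinates at once. Reading names as functions of countably many coordinates is standard and is also done in [UW]. Closing off under countable dependencies is in the spirit of Kaplansky [K].

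Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 records the version for modules over any ring and, independently, proves [BLŠ, Conjecture 13.1]. For forcing we follow [J, Chapter 14], omitting checks on names for ground model objects.

## 2. The splitting

Let $K\subseteq F$ be free abelian groups with bases $(e_i)_{i<\lambda}$ and $(b_j)_{j<\lambda}$ respectively. Write
$$e_i=\sum_{j\in J_i}a_{ij}b_j,\qquad J_i\subseteq\lambda\text{ finite},\quad a_{ij}\in\mathbb Z.$$
Let $\dot g$ be the $\mathbb P_\lambda$-name for the generic function $\lambda\to\{0,1\}$.

**Proposition 2.** *Suppose there are $\mathbb P_\lambda$-names $\dot y_j$ $(j<\lambda)$ for integers such that the trivial condition forces*
$$\sum_{j\in J_i}a_{ij}\dot y_j=\dot g(i)\qquad\text{for all }i<\lambda.\tag{2.1}$$
*Then, in the ground model, $K$ is a direct summand of $F$.*

*Proof.* We work in the ground model throughout.

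**Step 1: names as functions.** For each $j$, choose a maximal antichain $W_j\subseteq\mathbb P_\lambda$ of conditions deciding $\dot y_j$. It is countable, so
$$T_j=\bigcup_{p\in W_j}\operatorname{dom}p$$
is countable. The set $U_j$ of those $x\in2^\lambda$ that extend some $p\in W_j$ is open and dense. For $x\in U_j$ this $p$ is unique. Let $f_j(x)$ be the value it forces for $\dot y_j$.

If $x\in\bigcap_{j\in J_i}U_j$, then a single finite restriction of $x$ forces $\dot g(i)=x(i)$ and $\dot y_j=f_j(x)$ for all $j\in J_i$. By (2.1),
$$\sum_{j\in J_i}a_{ij}f_j(x)=x(i).\tag{2.2}$$

**Step 2: differences.** Let $x^{k,0}$ and $x^{k,1}$ denote $x$ with its $k$-th coordinate set to $0$ and to $1$. Put
$$X_j=\{x\in 2^\lambda: x^{k,0},x^{k,1}\in U_j\text{ for all }k<\lambda\}.$$
This is the intersection of $U_j$ with its images under the homeomorphisms that flip one coordinate. Flipping a coordinate outside $T_j$ preserves $U_j$. So $X_j$ is a countable intersection of dense open sets.

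For $x\in X_j$ define
$$\nabla f_j(x)=\sum_{k<\lambda}\bigl(f_j(x^{k,1})-f_j(x^{k,0})\bigr)\,e_k.$$
If $x$ extends $p\in W_j$ and $k\notin\operatorname{dom}p$, then $x^{k,0}$ and $x^{k,1}$ both extend $p$, and the $k$-th term is zero. Hence the sum is finite, and
$$\nabla f_j(x)\in\langle e_k:k\in T_j\rangle\subseteq K.\tag{2.3}$$
Subtract (2.2) at $x^{k,0}$ from (2.2) at $x^{k,1}$. The right side becomes $1$ if $k=i$ and $0$ otherwise. Therefore
$$\sum_{j\in J_i}a_{ij}\nabla f_j(x)=e_i\qquad\text{for all }x\in\bigcap_{j\in J_i}X_j.\tag{2.4}$$

**Step 3: evaluation.** For $\alpha<\lambda$, let $H_\alpha$ be the smallest subset of $\lambda$ that contains $\alpha$ and includes $J_i\cup T_i$ whenever it contains $i$. It is countable, so the Baire category theorem gives a point
$$x_\alpha\in\bigcap_{j\in H_\alpha}X_j.$$
Let $\rho(i)$ be the least $\alpha$ with $i\in H_\alpha$. Since $J_i\cup T_i\subseteq H_{\rho(i)}$, we have
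$$\rho(k)\le\rho(i)\qquad\text{for all }k\in J_i\cup T_i.\tag{2.5}$$
Define a homomorphism $D:F\to K$ by
$$D(b_j)=\nabla f_j(x_{\rho(j)}).$$

Fix $i$. As $J_i\subseteq H_{\rho(i)}$, we may apply (2.4) at $x_{\rho(i)}$, obtaining
$$D(e_i)-e_i=\sum_{j\in J_i}a_{ij}\bigl(\nabla f_j(x_{\rho(j)})-\nabla f_j(x_{\rho(i)})\bigr).$$
The terms with $\rho(j)=\rho(i)$ vanish. By (2.5), every other term has $\rho(j)<\rho(i)$. By (2.3) and (2.5), such a term involves only vectors $e_k$ with $\rho(k)\le\rho(j)$. Thus
$$D(e_i)\in e_i+\langle e_k:\rho(k)<\rho(i)\rangle.\tag{2.6}$$

It follows that $D|_K$ is an automorphism of $K$. Indeed, every $e_i$ lies in $D(K)$, by induction on $\rho(i)$. For injectivity, take a nonzero $t\in K$ and an $e_i$ occurring in $t$ with $\rho(i)$ maximal. By (2.6), $e_i$ has the same nonzero coefficient in $D(t)$ as in $t$.

Hence $(D|_K)^{-1}\circ D$ is a retraction of $F$ onto $K$. $\square$

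## 3. Proof of Theorem 1

Let $A_0\subseteq A$ be nonfree with $|A_0|\le\lambda$. Let $F$ be the free abelian group on the set $A_0\sqcup\lambda$. Map $F$ onto $A_0$ by sending each generator in $A_0$ to itself and the others to $0$, and let $K$ be the kernel. Both $F$ and $K$ are free of rank $\lambda$, so we may use the notation of Section 2.

The subgroup $K$ is not a direct summand of $F$, since otherwise $A_0$ would embed in $F$ and be free. By Proposition 2, **no names satisfy (2.1)**. We show that the failure of either clause would provide such names.

Let $M$ be an abelian group with $\mathrm{Ext}^1(A,M)=0$. Since $\mathrm{Ext}^2$ vanishes over $\mathbb Z$, the group $\mathrm{Ext}^1(A_0,M)$ is a quotient of $\mathrm{Ext}^1(A,M)$, so it is zero. Thus every homomorphism $K\to M$ extends to $F$. In coordinates:

> $(*)$ If $\mathrm{Ext}^1(A,M)=0$, then for every family $(m_i)_{i<\lambda}$ in $M$, the system $\sum_{j\in J_i}a_{ij}y_j=m_i$ $(i<\lambda)$ has a solution in $M$.

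This also holds in every forcing extension, where $0\to K\to F\to A_0\to0$ is still a free resolution with the same bases.

**Clause (1).** Suppose some condition $p$ forces that $A$ is Whitehead. The poset of conditions below $p$ is isomorphic to $\mathbb P_\lambda$, and the statement has only ground model parameters. So the trivial condition forces it too. Apply $(*)$ in the extension, with $M=\mathbb Z$ and $m_i=\dot g(i)$. The maximum principle gives names satisfying (2.1), a contradiction.

**Clause (2).** For every extremally disconnected compact Hausdorff space $S$,
$$\underline{\mathrm{Ext}}^1(\underline A,\underline{\mathbb Z})(S)\cong\mathrm{Ext}^1(A,C(S,\mathbb Z)).\tag{3.1}$$
This formal identity is [BLŠ, Lemma 11.1]. We include its derivation from the basic properties of condensed abelian groups [Sc, Lecture II].

The free condensed group $\mathbb Z[S]$ represents evaluation at $S$, and is projective and flat. By the tensor–Hom adjunction, the left side of (3.1) is therefore $\mathrm{Ext}^1(\mathbb Z[S]\otimes\underline A,\underline{\mathbb Z})$. On discrete groups, the functor $A\mapsto\underline A$ is exact and preserves direct sums, because a continuous map from a compact space to a discrete one has finite image. So a free resolution $0\to\mathbb Z^{(I)}\to\mathbb Z^{(J)}\to A\to0$ gives a projective resolution
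$$0\to\mathbb Z[S]^{(I)}\to\mathbb Z[S]^{(J)}\to\mathbb Z[S]\otimes\underline A\to0.$$
Applying $\mathrm{Hom}(-,\underline{\mathbb Z})$ shows that both sides of (3.1) are the cokernel of the same map $C(S,\mathbb Z)^J\to C(S,\mathbb Z)^I$.

Now let $S=S_\lambda$ and suppose that the group (3.1) is zero. Identify $\mathbb B_\lambda$ with the algebra of clopen subsets of $S$, and let $\chi_i$ be the indicator function of $[\![\dot g(i)=1]\!]$. By $(*)$, there are $h_j\in C(S,\mathbb Z)$ with
$$\sum_{j\in J_i}a_{ij}h_j=\chi_i\qquad(i<\lambda).$$
The fibres of $h_j$ form a finite clopen partition of $S$, so there is a name $\dot y_j$ for an integer with $[\![\dot y_j=n]\!]=h_j^{-1}(n)$ for all $n$. For each $i$, the space $S$ is covered by finitely many nonempty clopen sets on which $\chi_i$ and all $h_j$ with $j\in J_i$ are constant. Each of these sets forces the $i$-th equation of (2.1). Hence the names $\dot y_j$ satisfy (2.1), a contradiction. $\square$

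## 4. Two further results

### Arbitrary rings

The proof of Proposition 2 uses no property of $\mathbb Z$ except that it is a ring. It applies word for word to free left modules $K\subseteq F$ over any unital ring $R$, with the $\dot y_j$ names for elements of the ground model ring $R$.

**Corollary 3.** *Let $R$ be a ring and $\lambda$ an infinite cardinal. Let $M=F/K$ be a nonprojective left $R$-module, where $K\subseteq F$ are free on at most $\lambda$ generators. Then $\mathbb P_\lambda$ forces $\mathrm{Ext}^1_R(M,R)\ne0$.*

*Proof.* After adding the summand $R^{(\lambda)}$ to both $K$ and $F$, we may index both bases by $\lambda$. If some condition forced $\mathrm{Ext}^1_R(M,R)=0$, the trivial condition would force it, as above. It would then force that the homomorphism $e_i\mapsto\dot g(i)\cdot1_R$ extends to $F$. Names for the values of an extension on the $b_j$ satisfy (2.1). So $K$ would be a direct summand of $F$, and $M$ would be projective. $\square$

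### Arbitrary forcings

Conjecture 13.1 of [BLŠ] asserts that clause (1) of Theorem 1 implies clause (2) for every complete Boolean algebra and every abelian group. The next proposition proves this. Unlike the proof of Theorem 1, it relies on two classical theorems:

- (Nöbeling [N]) The group $C(S,\mathbb Z)$ is free for every profinite space $S$.
- (Pierce [P]) Every infinite complete Boolean algebra $\mathbb B$ satisfies $|\mathbb B|^{\aleph_0}=|\mathbb B|$.

**Proposition 4.** *Let $\mathbb B$ be a complete Boolean algebra with Stone space $S$, and let $A$ be an abelian group. If $\underline{\mathrm{Ext}}^1(\underline A,\underline{\mathbb Z})(S)=0$, then $\mathbb B$ forces that $A$ is Whitehead.*

*Proof.* Let $N$ be the group of $\mathbb B$-names for integers, modulo forced equality. We claim that $N$ is a quotient of $C(S,\mathbb Z)$. If $\mathbb B$ is finite, the two groups are isomorphic. Suppose $\mathbb B$ is infinite. An element $\dot y$ of $N$ is determined by the sequence $([\![\dot y=n]\!])_{n\in\mathbb Z}$, so
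$$|N|\le|\mathbb B|^{\aleph_0}=|\mathbb B|\le|C(S,\mathbb Z)|.$$
The group $C(S,\mathbb Z)$ is free and uncountable, so its rank equals its cardinality. It therefore maps onto $N$.

By (3.1), $\mathrm{Ext}^1(A,C(S,\mathbb Z))=0$. The functor $\mathrm{Ext}^1(A,-)$ preserves surjections of abelian groups, so $\mathrm{Ext}^1(A,N)=0$.

Fix a free resolution $0\to K\to F\to A\to0$. Any name $\dot\varphi$ for a homomorphism $K\to\mathbb Z$ defines a homomorphism $K\to N$, namely $t\mapsto\dot\varphi(t)$. This extends to a homomorphism $F\to N$, which in turn defines a name for a homomorphism $F\to\mathbb Z$ extending $\dot\varphi$. Hence $A$ is Whitehead in $V^{\mathbb B}$. $\square$
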